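\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\title{Large trees with any number of leaves in tournaments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that, once $n$ exceeds an absolute constant, every $n$-vertex oriented tree with $k$ leaves appears in every tournament with $n+k-1$ vertices. This proves a conjecture of Havet and Thomass\'e for all but finitely many trees. In fact, $n+k-2$ vertices are enough unless the tree is an in-star or an out-star, and this is best possible for each $k$. These bounds were previously known when $n$ is at least a large constant multiple of $k$.
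\end{abstract}

\section{Introduction}
For an oriented tree $T$, let $u(T)$ be the least $m$ such that $T$ appears in every tournament with $m$ vertices. The best known problem about this parameter is Sumner's conjecture of 1971 (see~\cite{RW}), that $u(T)\leq 2n-2$ whenever $T$ has $n\geq 2$ vertices. Equality holds for the \emph{out-star} and the \emph{in-star}, in which all edges point away from, or towards, the centre. Linear bounds on $u(T)$ go back to H\"aggkvist and Thomason~\cite{HaT}. They were sharpened using median orders in~\cite{HT,ES,DH}, and the current record for all $n$ is $\lceil(18n-23)/7\rceil$, due to Ai and Lian~\cite{AL}. K\"uhn, Mycroft and Osthus~\cite{KMO2} proved Sumner's conjecture for large $n$.

Paths lie at the opposite extreme from stars. Thomason~\cite{Th} showed that $n+1$ vertices are enough for any $n$-vertex oriented path, and Havet and Thomass\'e~\cite{HT2} that $n$ are enough if $n\geq 8$. Havet and Thomass\'e also proposed a bound linking the two extremes (see~\cite{Ha}), conjecturing that
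\[
u(T)\leq n+k-1
\]
for every $n$-vertex oriented tree $T$ with $k$ leaves. This is known for $k=3$ by work of Ceroi and Havet~\cite{CH}, and for arborescences by work of Dross and Havet~\cite{DH}.

For general trees, H\"aggkvist and Thomason~\cite{HaT} bounded $u(T)-n$ by a function of $k$, which Dross and Havet~\cite{DH} reduced to $O(k^2)$. Benford and Montgomery~\cite{BM1} proved that $u(T)\leq n+Ck$ for a constant $C<500$, and that $u(T)\leq n+k-2$ if $n$ is large in terms of $k$. They later showed that $u(T)\leq n+k+o(n)$~\cite{BM2}. Very recently, Liu and Gao~\cite{LG} improved this error term to $o(k)$, and proved that $u(T)\leq n+k-2$ as soon as $n$ is at least a large constant multiple of $k$. This leaves the trees in which a positive proportion of the vertices are leaves.

Here we obtain the exact bound for these trees when $n$ is large, and hence the following result, in which $k$ is unrestricted.

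\begin{theorem}\label{thm:main}
There is some $n_0$ such that the following holds for all $n\geq n_0$ and all $k$. If $T$ is an $n$-vertex oriented tree with $k$ leaves, other than the in-star and the out-star, then every $(n+k-2)$-vertex tournament contains a copy of $T$.
\end{theorem}

The two exceptions have $u(T)=2n-2=n+k-1$. Thus the Havet--Thomass\'e conjecture holds whenever $n\geq n_0$, and in particular for every $n$ once $k\geq n_0$. In other words, the bound $n+Ck$ of~\cite{BM1} holds with the optimal constant $C=1$ for all but finitely many trees. Theorem~\ref{thm:main} also contains Sumner's conjecture for large $n$.

A standard example (given with $a=1$ in~\cite{BM1}) shows that $n+k-2$ cannot be lowered for any $2\leq k\leq n-1$. Let $a,b\geq 1$ with $a+b=k$. Form $T$ from a directed $x,y$-path with $n-k$ vertices by adding $a$ in-leaves at $x$ and $b$ out-leaves at $y$. Take tournaments $G_1,G_2,G_3$ with $2a-1$, $n-k-1$ and $2b-1$ vertices, where $G_1$ and $G_3$ are regular, and direct all edges from $G_i$ to $G_j$ when $i<j$. The resulting tournament has $n+k-3$ vertices. In a copy of $T$, degrees would keep $x$ out of $G_1$ and $y$ out of $G_3$. The whole path would then lie in $G_2$, which is too small.

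Our second result says that every tree which comes close to the bound $n+k$ shares the main features of this example. Liu and Gao~\cite{LG} showed that almost all the leaves of such a tree are adjacent to a bounded number of vertices. We reduce this number to two, and constrain the rest of the tree.

\begin{theorem}\label{thm:stab}
For each $\alpha>0$ there are $\delta>0$ and $n_0$ such that the following holds. Let $T$ be an oriented tree with $n\geq n_0$ vertices and $k$ leaves, and suppose that $u(T)\geq n+k-\delta n$. Then there are non-leaf vertices $x$ and $y$, possibly equal, such that the set $X$ of in-leaves adjacent to $x$ and the set $Y$ of out-leaves adjacent to $y$ satisfy the following.
\begin{enumerate}[label=\textup{\roman*)},nosep]
\item $|X|+|Y|\geq k-\alpha n$.
\item If $|Y|\geq\alpha n$, then all but at most $\alpha n$ vertices of $T-X-Y$ have a directed path to $y$.
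\item If $|X|\geq\alpha n$, then all but at most $\alpha n$ vertices of $T-X-Y$ have a directed path from $x$.
\end{enumerate}
\end{theorem}

We rely on three results from the preprint of Liu and Gao~\cite{LG}, stated in Section~\ref{sec:known}, one of which is Theorem~\ref{thm:main} for small $k/n$. From Benford and Montgomery~\cite{BM1,BM2} we take the idea of cutting a tree along bare paths and rejoining the pieces by short paths in a median order or a random set. The way we embed across an almost directed cut follows K\"uhn, Mycroft and Osthus~\cite{KMO1,KMO2}. The main new step is Lemma~\ref{lem:trap}, which recovers the vertices wasted by a large star unless the tournament resembles the example above. We do not settle the Havet--Thomass\'e conjecture for $n<n_0$. As the results we quote use the regularity lemma, $n_0$ is very large, and we have not estimated it.

Section~\ref{sec:prelim} contains notation and preliminary results. We prove Theorem~\ref{thm:stab} in Section~\ref{sec:stab} and use it to prove Theorem~\ref{thm:main} in Section~\ref{sec:exact}, beginning each section with a sketch.

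\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
We write $|G|$ for the number of vertices of a digraph $G$. The out- and in-neighbourhoods of a vertex $v$ are $N^+(v)$ and $N^-(v)$, and their sizes are $d^+(v)$ and $d^-(v)$. We define $u(F)$ for oriented forests $F$ just as for trees.

Let $T$ be an oriented tree. Its leaves and degrees are those of the underlying tree. A leaf is an \emph{out-leaf} if its edge points towards it, and an \emph{in-leaf} otherwise. A path is \emph{bare} if its internal vertices have degree 2 in $T$. If $T$ has a directed $z,y$-path, possibly of length 0, then $z$ is an \emph{ancestor} of $y$ and $y$ is a \emph{descendant} of $z$. An \emph{in-arborescence} is a tree with a vertex of which all vertices are ancestors. A component of $T-y$ is an \emph{out-branch} at $y$ if it contains an out-neighbour of $y$, and an \emph{in-branch} at $y$ otherwise.

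Reversing every edge does not change $u(T)$, and we refer to this symmetry as \emph{directional duality}. The notation $\alpha\ll\beta$ means that $\alpha>0$ is sufficiently small in terms of $\beta$, and constants in a hierarchy are chosen from right to left. We omit rounding where it has no effect on the argument.

\subsection{Degrees and median orders}

\begin{lemma}\label{lem:deg}
Let $H$ be an $m$-vertex tournament.
\begin{enumerate}[label=\textup{\roman*)},nosep]
\item For each $d\geq0$, at most $2d+1$ vertices have out-degree at most $d$, and likewise for in-degree.
\item At least $m/5-2$ vertices have both in-degree and out-degree at least $m/5$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $r$ vertices have out-degree at most $d$, then $\binom r2\leq rd$. This gives i), and ii) follows by taking $d=m/5$.
\end{proof}

A \emph{median order} of a tournament is an ordering of its vertices with as many forward edges as possible. We use the following standard properties (see~\cite{HT,DH}).

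\begin{lemma}\label{lem:median}
Let $v_1,\ldots,v_N$ be a median order of a tournament, and let $i<j$. Then $v_i,\ldots,v_j$ is a median order of the tournament it induces. At least half of $v_{i+1},\ldots,v_j$ are out-neighbours of $v_i$, and at least half of $v_i,\ldots,v_{j-1}$ are in-neighbours of $v_j$.
\end{lemma}

\subsection{Known embedding results}\label{sec:known}
We embed small trees with the following bound of El Sahili.

\begin{theorem}[\cite{ES}]\label{thm:ES}
Every oriented tree $T$ with $n\geq2$ vertices has $u(T)\leq3n-3$.
\end{theorem}

Consequently, if some trees have $m$ vertices in total, and each is assigned a set of at least $3m$ vertices in a tournament, then they can be embedded disjointly into their sets one after another. We also need the results of Dross and Havet and of Benford and Montgomery mentioned above.

\begin{theorem}[\cite{DH}]\label{thm:DH}
If $A$ is an in-arborescence with $\ell$ vertices of in-degree $0$, then $u(A)\leq|A|+\ell-1$.
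\end{theorem}

\begin{theorem}[{\cite[Theorem 1.1]{BM2}}]\label{thm:BM}
Let $1/n\ll\eta$. Every $n$-vertex oriented tree $T$ with $k$ leaves has $u(T)\leq(1+\eta)n+k$.
\end{theorem}

The next three results are due to Liu and Gao. The last is the case of~\cite[Lemma 3.2]{LG} in which the attached tree is a single vertex.

\begin{theorem}[{\cite[Theorem 1.1]{LG}}]\label{thm:LG1}
There is a constant $C$ such that, if $k\geq2$ and $n\geq Ck$, then every $n$-vertex oriented tree $T$ with $k$ leaves has $u(T)\leq n+k-2$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.3]{LG}}]\label{thm:LG3}
For each $0<\eta<1$ there are $\theta>0$ and $k_0$ such that the following holds. If $T$ is an $n$-vertex oriented tree with $k\geq k_0$ leaves, exactly $L$ of which are adjacent to vertices of degree greater than $\theta k$, then $u(T)\leq n+k-2-(k-L)/10+\eta k$.
\end{theorem}

\begin{lemma}[\cite{LG}]\label{lem:reserve}
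Let $1/n\ll\eta$, let $q\geq0$ be an integer and let $G$ be a tournament with $2q+\eta n\leq|G|\leq4n$. Then there is a set $U$ of at most $2q+\eta n$ vertices such that each vertex outside $U$ has at least $q$ out-neighbours in $U$.
\end{lemma}

We use the last two of these through the following corollaries.

\begin{corollary}\label{cor:heavy}
Let $1/n\ll1/h\ll\eta<1$, and let $T$ be an $n$-vertex oriented tree with $k$ leaves and $u(T)\geq n+k-\eta n$. Then there is a set of at most $h$ vertices which contains the neighbours of all but at most $20\eta n$ of the leaves.
\end{corollary}
\begin{proof}
We may assume that $k>20\eta n$. Theorem~\ref{thm:LG3} then gives $k-L\leq20\eta n$, and at most $2n/(\theta k)\leq h$ vertices have degree greater than $\theta k$.
\end{proof}

\begin{corollary}\label{cor:strip}
Let $1/n\ll\eta$. If $\Lambda$ is a set of leaves of an $n$-vertex oriented tree $T$, then $u(T)\leq u(T-\Lambda)+2|\Lambda|+\eta n$.
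\end{corollary}
\begin{proof}
Take a tournament with $u(T-\Lambda)+2|\Lambda|+\eta n\leq4n$ vertices. Apply Lemma~\ref{lem:reserve} with $\eta/2$, and $q$ the number of out-leaves in $\Lambda$, and remove the resulting set. By directional duality, do the same for the in-leaves in $\Lambda$. Embed $T-\Lambda$ into the remaining vertices, and then embed $\Lambda$ greedily into the two removed sets.
\end{proof}

\subsection{Short connecting paths}
A \emph{connector} is an oriented path of length 4 which either is directed, or has a middle vertex with in-degree 2 or out-degree 2. Every oriented path of length 6 contains a connector. Indeed, if its four middle edges do not form a directed path, then two consecutive ones point in opposite directions. To embed connectors we use the following lemma of Benford and Montgomery.

\begin{lemma}[{\cite[Lemma 2.9]{BM1}}]\label{lem:three}
Let $v_1,\ldots,v_m$ be a median order of a tournament $G$, and let $A\subseteq V(G)\setminus\{v_1,v_m\}$ with $|A|\leq(m-8)/6$. Then $G-A$ has a directed $v_1,v_m$-path of length $3$.
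\end{lemma}

\begin{lemma}\label{lem:connect}
Let $1/n\ll\eps\ll\beta\ll1$, and let $v_1,\ldots,v_N$ be a median order of a tournament $G$ with $N\leq3n$. There is a set $R$ of at most $8\beta n$ vertices such that the following hold for any distinct $v_i,v_j\notin R$ and any set $U$ of at most $6\eps n$ vertices.
\begin{enumerate}[label=\textup{\roman*)},nosep]
\item Any non-directed connector can be embedded with first vertex $v_i$, last vertex $v_j$ and interior in $R\setminus U$.
\item If $v_j$ has at least $\beta n$ in-neighbours $v_h$ with $h\geq i+\beta n$, then there is a directed $v_i,v_j$-path of length $4$ with interior in $R\setminus U$. In particular, there is such a path if $j\geq i+3\beta n$.
\end{enumerate}
\end{lemma}
\begin{proof}
Whenever $h\geq i+\beta n$, use Lemmas~\ref{lem:median} and~\ref{lem:three} repeatedly to fix $\beta n/13$ internally disjoint directed $v_i,v_h$-paths of length 3. Put each vertex into a set $R_0$ independently with probability $\beta$. By Chernoff's bound (see~\cite{AS}) and a union bound over $O(n^2)$ events, with positive probability all of the following hold.
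\begin{itemize}[nosep]
\item $|R_0|\leq4\beta n$.
\item In each of the fixed families, at least $\beta^3n/26$ paths have their interior in $R_0$.
\item Each set of the form $N^\pm(v)\cap\{v_p,\ldots,v_N\}$ with size at least $\beta n$ has at least $\beta^2n/2$ vertices in $R_0$.
\end{itemize}
Take such a set $R_0$, and form $R$ by adding the first $2\beta n$ and last $2\beta n$ vertices of the order.

For ii), choose an in-neighbour $v_h\in R\setminus U$ of $v_j$ with $h\geq i+\beta n$, and then a $v_i,v_h$-path from the fixed family with interior in $R\setminus U$. The final assertion in ii) follows from Lemma~\ref{lem:median}, applied to the $2\beta n$ vertices before $v_j$.

For i), note that $v_i$ and $v_j$ each have at least $\beta n$ in-neighbours and $\beta n$ out-neighbours, by Lemma~\ref{lem:median}. We can therefore choose disjoint sets $W,W'\subseteq R\setminus U$ of size 3 which are joined to $v_i$ and $v_j$, respectively, in the directions required by the end edges of the connector. By directional duality, assume that the middle vertex of the connector has in-degree 2. As there are nine edges between $W$ and $W'$, some vertex $z$ in one of these sets has two out-neighbours $z',z''$ in the other, say with $z''\to z'$. Use $z\to z'\leftarrow z''$ as the interior of the connector.
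\end{proof}

\section{Proof of Theorem~\ref{thm:stab}}\label{sec:stab}
Suppose that a vertex $y$ of our tree has $b$ out-leaves, where $b$ is linear in $n$. If $y$ is placed just before the last $2b$ vertices of a median order, then it has enough out-neighbours among them, but the other $b$ vertices are wasted. Any part of the tree which can be placed after $y$ may use these vertices. If there is no such part, we try instead to place $y$ at a vertex with many in-neighbours among the last $2b$ vertices, so that the paths leading towards $y$ can pass through them. We show in Section~\ref{sec:findtrap} that this saves linearly many vertices, unless very few edges leave the last $2b$ vertices. In that case, as we show in Section~\ref{sec:usetrap}, we can save space by moving non-ancestors of $y$ there.

This will give parts ii) and iii) of Theorem~\ref{thm:stab}. It also rules out a second vertex with many out-leaves, unless that vertex is close to $y$, and we treat this possibility in Section~\ref{sec:two}. Corollaries~\ref{cor:heavy} and~\ref{cor:strip} allow us to work throughout with the following simple kind of tree.

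\subsection{Frames}\label{sec:frames}
\begin{defn}
An \emph{$(n,\eps)$-frame} is an oriented tree $T$ with at most $n$ vertices, together with vertices $x,y$ (possibly equal) and disjoint sets $X,Y$, such that
\begin{itemize}[nosep]
\item $X$ is a (possibly empty) set of leaves adjacent to $x$, and $Y$ is a set of out-leaves adjacent to $y$, and
\item the tree $T_0=T-X-Y$ contains $x$ and $y$ and has at most $\eps n$ leaves.
\end{itemize}
We always write $a=|X|$ and $b=|Y|$. The \emph{weight} of a set $D\subseteq V(T)$ is $w(D)=|D|+|D\cap(X\cup Y)|$, and the weight of a subforest is that of its vertex set. Thus $w(T)=|T|+a+b\leq2n$.
\end{defn}

\begin{lemma}\label{lem:weight}
Let $1/n\ll\eps$. Every subforest $F$ of an $(n,\eps)$-frame has $u(F)\leq w(F)+2\eps n$.
\end{lemma}
\begin{proof}
We may assume that $F$ is a tree, as components can be embedded one at a time. Each leaf of $F$ outside $X\cup Y$ is a leaf, or the only vertex, of the subtree $F\cap T_0$ of $T_0$, so there are at most $\eps n$ of them. Now apply Theorem~\ref{thm:BM}, or Theorem~\ref{thm:ES} if $|F|\leq\eps n/3$.
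\end{proof}

We fix the following decomposition of each frame. Mark $x$, $y$ and each vertex whose degree in $T_0$ is not 2. A tree with $\ell\geq2$ leaves has at most $2\ell-2$ vertices of degree other than 2, so the marked vertices divide $T_0$ into at most $2\eps n$ paths, each of which is bare in $T$. On each of these paths with length at least 6, choose a connector within the six edges nearest to $y$. Let $K$ be the component containing $y$ when the interiors of these connectors are deleted from $T_0$. Each path contributes at most five further vertices to $K$, so
\[
|K|\leq11\eps n.
\]
The \emph{connectors of the frame} are those chosen connectors which have an end in $K$. They have at most $6\eps n$ interior vertices in total. Deleting these vertices from $T$ leaves a component $K^*$ containing $K$, and one \emph{outer tree} for each connector. Let $F^-$ be the union of the outer trees whose connector is a path directed towards $K$, and let $F^+$ be the union of the other outer trees.

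The frame is \emph{separated} if $X=\emptyset$ or $x\notin V(K)$. If so, then $V(K^*)=V(K)\cup Y$, and otherwise $V(K^*)=V(K)\cup X\cup Y$.

Suppose that $K^*$, $F^-$ and $F^+$ have been embedded disjointly, avoiding a set $R$ given by Lemma~\ref{lem:connect}. If the ends of each directed connector satisfy the condition in Lemma~\ref{lem:connect}~ii), then the connectors can be embedded one at a time to complete a copy of $T$.

\subsection{Finding a trap}\label{sec:findtrap}
\begin{defn}
Given $n$, a set $B$ of vertices in a tournament $G$ is a \emph{$(b,\gamma)$-trap} if $\bigl||B|-2b\bigr|\leq\gamma n$ and at most $\gamma^2n^2$ edges are directed from $B$ to $V(G)\setminus B$.
\end{defn}

\begin{lemma}\label{lem:trap}
Let $1/n\ll\eps\ll\gamma\ll c$, and let $T$ be a separated $(n,\eps)$-frame with $b\geq cn$. Let $G$ be a tournament with $\bigl||G|-w(T)\bigr|\leq\eps n$ which contains no copy of $T$. Then $G$ has a $(b,\gamma)$-trap.
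\end{lemma}
\begin{proof}
Let $\lambda=\gamma^2/8$, and choose $\beta$ and $\nu$ with $\eps\ll\beta\ll\nu\ll\lambda$. Let $v_1,\ldots,v_N$ be a median order of $G$, and take $R$ from Lemma~\ref{lem:connect}. Note that
\begin{equation}\label{eq:N}
N\geq w(F^-)+w(F^+)+2b-\eps n.
\end{equation}

Suppose first that $w(F^+)\geq\nu n$. Divide the order into consecutive intervals $I_1,I_2,I_3,I_4$, where
\[
|I_1|=w(F^-)+9\beta n,\qquad|I_2|=3\beta n,\qquad|I_3|=9\beta n,
\]
so that $|I_4|\geq2b+w(F^+)-22\beta n$. Embed $F^-$ into $I_1\setminus R$ by Lemma~\ref{lem:weight}, and $K$ into $I_3\setminus R$ by Theorem~\ref{thm:ES}. Let $J$ be obtained from $I_4$ by removing $R$ and the first $3\beta n$ vertices of $I_4$. By Lemma~\ref{lem:median}, the image of $y$ has at least
\[
\frac{|I_4|-|I_3|}{2}-11\beta n\geq b+\frac{\nu n}{2}-27\beta n\geq b
\]
out-neighbours in $J$, and we embed $Y$ to $b$ of them. At least $b+w(F^+)-33\beta n$ vertices of $J$ remain, so Lemma~\ref{lem:weight} embeds $F^+$ among these. Each directed connector must now go forwards by at least $3\beta n$ positions, so Lemma~\ref{lem:connect} completes a copy of $T$, a contradiction.

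Thus $w(F^+)<\nu n$. Let $K'$ be the subtree formed by $K$, $F^+$ and the connectors between them, so that $|K'|\leq2\nu n$. If $N<2b$, then $V(G)$ is a $(b,\gamma)$-trap by~\eqref{eq:N}. Assume then that $t=N-2b\geq0$, and let $B=\{v_{t+1},\ldots,v_N\}$. Suppose, for a contradiction, that more than $\gamma^2n^2=8\lambda n^2$ edges leave $B$.

At most $2\lambda n^2$ of these edges end in the $\lambda n$ vertices just before $B$, and at most $3\lambda n^2$ end at vertices with fewer than $\lambda n$ in-neighbours in $B$. As $|B|\leq2n$, there is therefore a set $Q_0\subseteq\{v_i:i\leq t-\lambda n\}$ of at least $\lambda n$ vertices, each with at least $\lambda n$ in-neighbours in $B$. For $q\in Q_0$, let $p(q)>t$ be the largest index such that $q$ has at least $\lambda n/2$ in-neighbours with index at least $p(q)$. Divide the indices of $B$ into at most $21/\lambda$ intervals of length at most $\lambda n/10$. One of these contains $p(q)$ for at least $\lambda^2n/21$ vertices $q$. Let $p$ be its first index, and let $Q$ be the set of those vertices $q$ which are not in $R$. Then $|Q|\geq\lambda^2n/40$, and
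\begin{equation}\label{eq:Q}
\text{each vertex of $Q$ has between $\lambda n/2$ and $2\lambda n/3$ in-neighbours in $\{v_p,\ldots,v_N\}$.}
\end{equation}
In particular, $p>t+\lambda n/3$.

Using Theorem~\ref{thm:ES}, embed $K'$ into $Q$. Let $v$ be the image of $y$, and let $S$ be the union of $R$ and the image of $K'$, so that $|S|\leq3\nu n$. By Lemma~\ref{lem:median}, $v$ has at least $b+\lambda n/2$ out-neighbours. Let $Y'$ consist of the last $b$ out-neighbours of $v$ outside $S$, and embed $Y$ to $Y'$. Let
\[
U=\{v_i:i<p-\beta n\}\setminus(S\cup Y').
\]
If $Y'\subseteq\{v_p,\ldots,v_N\}$, then $|U|\geq t+\lambda n/4$. Otherwise, every out-neighbour of $v$ in $\{v_p,\ldots,v_N\}$ lies in $S\cup Y'$. Then~\eqref{eq:Q} gives
\[
|U|\geq N-b-|S|-2\lambda n/3-\beta n\geq t+b-\lambda n,
\]
so again $|U|\geq t+\lambda n/4$. By~\eqref{eq:N}, $w(F^-)\leq t+\eps n$, so Lemma~\ref{lem:weight} embeds $F^-$ into $U$.

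Each remaining connector must be directed from a vertex of $U$ to a vertex of $Q$. By~\eqref{eq:Q} and the definition of $U$, Lemma~\ref{lem:connect}~ii) applies to any such pair. Hence $G$ contains a copy of $T$, a contradiction.
\end{proof}

\subsection{Embedding with a trap}\label{sec:usetrap}
Given a $(b,\gamma)$-trap $B$ in $G$, let $P$ be the set of vertices outside $B$ with at most $\gamma n$ in-neighbours in $B$. Let $B'$ be the set of vertices in $B$ with at most $\gamma n$ out-neighbours outside $B$. Counting the edges which leave $B$ gives
\begin{equation}\label{eq:clean}
|P|\geq|G|-|B|-\gamma n\geq|G|-2b-2\gamma n\qquad\text{and}\qquad|B'|\geq|B|-\gamma n\geq2b-2\gamma n.
\end{equation}
Call a set $D$ of vertices in a forest $F$ \emph{closed} if no edge of $F$ is directed from $D$ to $V(F)\setminus D$.

\begin{lemma}\label{lem:split}
Let $1/n\ll\eps\ll\gamma$, let $P$ and $B'$ be as above, and let $V_1\subseteq P$ and $V_2\subseteq B'$. Let $F$ be a subforest of an $(n,\eps)$-frame, and let $V(F)=D_1\cup D_2$ be a partition with $D_2$ closed. If $|V_i|\geq w(D_i)+2\gamma n$ for each $i$ with $D_i\neq\emptyset$, then $F$ can be embedded with $D_1$ in $V_1$ and $D_2$ in $V_2$.
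\end{lemma}
\begin{proof}
As $F$ is a forest, we can order the components of $F[D_1]$ and $F[D_2]$ so that each is joined by at most one edge to the earlier ones. Embed them in this order. When we reach a component $H$ of $F[D_i]$, it has at most one embedded neighbour, and all but at most $\gamma n$ vertices of $V_i$ are joined to the image of this neighbour in the correct direction. At least $|V_i|-\gamma n-(|D_i|-|H|)\geq w(H)+\gamma n$ of these vertices are unused. By Lemma~\ref{lem:weight}, they contain a copy of $H$.
\end{proof}

\begin{lemma}\label{lem:nonanc}
Let $1/n\ll\eps\ll\gamma\ll c$. Let $T$ be an $(n,\eps)$-frame with $b\geq cn$ in which at least $cn$ vertices of $T-Y$ are not ancestors of $y$. If a tournament $G$ with $|G|\geq w(T)-\eps n$ has a $(b,\gamma)$-trap, then $G$ contains a copy of $T$.
\end{lemma}
\begin{proof}
The non-ancestors of $y$ form a closed set in $T-Y$. Order them so that all edges between them go forwards, and let $D_2$ be the last $5\gamma n$ of them. Then $D_2$ is closed in $T-Y$. Let $D_1=V(T-Y)\setminus D_2$. By~\eqref{eq:clean},
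\[
w(D_1)\leq w(T)-2b-5\gamma n\leq|P|-2\gamma n\qquad\text{and}\qquad w(D_2)\leq10\gamma n\leq|B'|-2\gamma n.
\]
By Lemma~\ref{lem:split}, we can embed $T-Y$ with $D_1$ in $P$ and $D_2$ in $B'$. As $y\in D_1$, its image has at least $|B'|-\gamma n-|D_2|\geq b$ unused out-neighbours in $B'$, to which we embed $Y$.
\end{proof}

Applying Lemmas~\ref{lem:trap} and~\ref{lem:nonanc} to a tournament with $\lfloor w(T)-\eps n/2\rfloor$ vertices gives the following.

\begin{corollary}\label{cor:nonanc}
Let $1/n\ll\eps\ll c$. If $T$ is a separated $(n,\eps)$-frame with $b\geq cn$ in which at least $cn$ vertices of $T-Y$ are not ancestors of $y$, then $u(T)\leq w(T)-\eps n/2$.
\end{corollary}

\subsection{Two vertices with many out-leaves}\label{sec:two}

\begin{lemma}\label{lem:two}
Let $1/n\ll\eps\ll c$. Let $T$ be an $(n,\eps)$-frame in which $x\neq y$, the set $X$ consists of out-leaves, and $a=b\geq cn$. Then $u(T)\leq w(T)-\eps n/2$.
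\end{lemma}
\begin{proof}
No vertex of $X$ is an ancestor of $y$. By Corollary~\ref{cor:nonanc}, we may therefore assume that the frame is not separated, so that $V(K^*)=V(K)\cup X\cup Y$.

We first show that every tournament $H$ with $m=3.99b$ vertices contains $K^*$. If at least $3|K|$ vertices of $H$ have out-degree at least $2b+|K|$, then we embed $K$ among them by Theorem~\ref{thm:ES} and add the leaves greedily. Otherwise,
\[
\sum_{v\in V(H)}\max\Bigl\{d^+(v)-\frac{m-1}{2},\,0\Bigr\}\leq m(0.005b+|K|+1)+3|K|m\leq0.006bm.
\]
As the average out-degree is $(m-1)/2$, at most $m/2$ vertices have out-degree below $(m-1)/2-0.012b$. Hence the set $U$ of vertices with out-degree at least $1.98b$ has size at least $m/2$.

By Lemma~\ref{lem:deg}~ii), there is some $v\in U$ for which both sets $W^\pm=N^\pm(v)\cap U$ have size at least $b/3$. By the same lemma, there are sets $U^\pm\subseteq W^\pm$ of size at least $3|K|$ whose vertices have in- and out-degree at least $b/15$ in $H[W^\pm]$. If $z\in U^-$, then $|N^+(z)\setminus N^+(v)|\geq b/15$, and if $z\in U^+$, then $|N^+(v)\setminus N^+(z)|\geq b/15$. In either case,
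\[
|N^+(v)\cup N^+(z)|\geq1.98b+b/15\geq2b+|K|.
\]
Embed $K$ with $y$ at $v$, the out-branches at $y$ in $U^+$, and the in-branches at $y$ in $U^-$. The images of $x$ and $y$ then each have at least $b$ unused out-neighbours, and together they have at least $2b$. By Hall's theorem, we can add $X$ and $Y$. Thus $u(K^*)\leq3.99b$.

Now let $\eps\ll\beta\ll c$, and let $G$ be a tournament with $\lfloor w(T)-\eps n/2\rfloor\geq w(F^-)+w(F^+)+4b-\eps n$ vertices. Take a median order of $G$ and a set $R$ from Lemma~\ref{lem:connect}. The order has room for three intervals of sizes $w(F^-)+9\beta n$, $3.99b+8\beta n$ and $w(F^+)+9\beta n$, in this order, with gaps of $3\beta n$ vertices between them. Embed $F^-$, $K^*$ and $F^+$ into these intervals, avoiding $R$, and add the connectors by Lemma~\ref{lem:connect}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:stab}}

\begin{proof}[Proof of Theorem~\ref{thm:stab}]
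Let $1/n\ll\delta\ll\eps\ll c\ll1/h\ll\eta\ll\alpha$. Among the non-leaf vertices of $T$, let $x$ have the most adjacent in-leaves and let $y$ have the most adjacent out-leaves. We first show that
\begin{equation}\label{eq:two}
|X|+|Y|\geq k-\eta n,
\end{equation}
which gives i).

Suppose not. By Corollary~\ref{cor:heavy} with $\eta/40$, more than $\eta n/2$ leaves outside $X\cup Y$ have their neighbours in a set of at most $h$ vertices. By directional duality, we may then assume that some vertex $y'\neq y$ is adjacent to at least $s=\lceil cn\rceil$ out-leaves. By its choice, so is $y$.

Let $T^\circ$ be obtained from $T$ by deleting all its leaves. Each leaf of $T^\circ$ is adjacent to a leaf of $T$, so Corollary~\ref{cor:heavy} with $\eps/40$ shows that $T^\circ$ has at most $\eps n$ leaves. Let $T'$ consist of $T^\circ$ and $s$ out-leaves at each of $y$ and $y'$. This is an $(n,\eps)$-frame with weight $n-k+4s$. By Corollary~\ref{cor:strip} and Lemma~\ref{lem:two},
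\[
u(T)\leq u(T')+2(k-2s)+\delta n\leq n+k-\eps n/2+\delta n<n+k-\delta n,
\]
a contradiction. This proves~\eqref{eq:two}.

Suppose now that ii) fails. By~\eqref{eq:two}, $T-X-Y$ has at most $\eta n+2$ leaves. Thus $T-X$, with the set $Y$ and an empty second set of leaves, is a separated $(n,2\eta)$-frame of weight $n-|X|+|Y|$. By Corollary~\ref{cor:strip}, and Corollary~\ref{cor:nonanc} with $\alpha$ in place of $c$,
\[
u(T)\leq u(T-X)+2|X|+\delta n\leq n+|X|+|Y|-\eta n+\delta n<n+k-\delta n,
\]
a contradiction. Finally, iii) follows by directional duality.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:exact}
By Theorems~\ref{thm:LG1} and~\ref{thm:stab}, it remains to embed trees with one or two large stars of a specific kind. Suppose, for this sketch, that there is just one, formed by $b$ out-leaves at $y$, and that almost all the other vertices are ancestors of $y$. Let $L^+$ be the set of vertices in the tournament whose out-degree is at most slightly more than $b$.

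If $|L^+|\geq2d_T^+(y)$, then some vertex of $L^+$ has enough out-neighbours to be the image of $y$. This vertex has so many in-neighbours that the rest of the tree can be embedded with room to spare. If $|L^+|<2d_T^+(y)$, then an exact count shows that there are enough vertices outside $L^+$ to embed the ancestors of $y$ by Theorem~\ref{thm:DH}. Using a trap, we show that each vertex outside $L^+$ has far more than $b$ out-neighbours in $L^+$, so the embedding can be finished greedily. When there are two stars, we argue in this way at both ends.

\subsection{Embedding near-extremal trees}

\begin{lemma}\label{lem:exact}
Let $1/n\ll\eps\ll c$. Let $T$ be an $(n,\eps)$-frame with exactly $n$ vertices and $k\leq a+b+\eps n$ leaves, which is not an out-star. Suppose that $Y$ is the set of all out-leaves adjacent to $y$, that $b\geq cn$, and that all but at most $\eps n$ vertices of $T_0$ are ancestors of $y$. Suppose also that one of the following holds.
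\begin{enumerate}[label=\textup{\textbf{A\arabic*}},nosep]
\item\label{one} $X=\emptyset$.
\item\label{both} $X$ is the set of all in-leaves adjacent to $x$, $a\geq cn$, and all but at most $\eps n$ vertices of $T_0$ are descendants of $x$.
\end{enumerate}
Then $u(T)\leq n+k-2$.
\end{lemma}
\begin{proof}
Let $\eps\ll\gamma\ll\rho\ll c$. Suppose, for a contradiction, that $G$ is a tournament with $N=n+k-2$ vertices and no copy of $T$. As $w(T)=n+a+b$, we have
\begin{equation}\label{eq:size}
w(T)-2\leq N\leq w(T)+\eps n\qquad\text{and}\qquad N\geq2a+2b-1.
\end{equation}
Let $L^+=\{v\in V(G):d^+(v)<b+\gamma n\}$. Let $L^-=\emptyset$ if \ref{one} holds, and $L^-=\{v\in V(G):d^-(v)<a+\gamma n\}$ if \ref{both} holds. These sets are disjoint by~\eqref{eq:size}, and Lemma~\ref{lem:deg}~i) gives $|L^+|\leq2b+3\gamma n$ and $|L^-|\leq2a+3\gamma n$. Let $M=V(G)\setminus(L^+\cup L^-)$.

\begin{claim}\label{clm:trap}
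$G$ has a $(b,\rho)$-trap.
\end{claim}
\begin{proof}[Proof of Claim~\ref{clm:trap}]
By Lemma~\ref{lem:trap}, we may assume that the frame is not separated. Then \ref{both} holds and the $x,y$-path lies in $K$. Any vertex which is both a descendant of $x$ and an ancestor of $y$ is on this path, so $|T_0|\leq|K|+2\eps n\leq13\eps n$.

If $|M|<\gamma n$, then $|L^+|\geq2b-5\gamma n$ by~\eqref{eq:size}. The number of edges leaving $L^+$ is then at most
\[
|L^+|\Bigl(b+\gamma n-\frac{|L^+|-1}{2}\Bigr)\leq12\gamma n^2\leq\rho^2n^2,
\]
so $L^+$ is a $(b,\rho)$-trap. Assume then that $|M|\geq\gamma n$. We will find a copy of $T$.

Choose $U\subseteq M$ with $|U|\geq\gamma n/100$ such that the out-degrees in $G$ of the vertices in $U$ differ by at most $N/100$. Call two distinct vertices of $U$ \emph{opposite} if they can be labelled $z,z'$ so that
\[
|N^+(z)\cup N^-(z')|<a+b+|T_0|.
\]
For such a pair, \eqref{eq:size} gives $|N^+(z')\setminus N^+(z)|\geq N-2-(a+b+|T_0|)\geq0.49N$. Comparing out-degrees, $|N^+(z)\setminus N^+(z')|\geq0.48N$. The three symmetric differences of any three subsets of $V(G)$ have total size at most $2N$, so no three vertices are pairwise opposite.

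If some vertex is opposite to more than $|U|/10$ vertices of $U$, replace $U$ by the set of these vertices, which contains no opposite pair. In either case, we now have $|U|\geq\gamma n/1000$, and each vertex of $U$ is opposite to at most $|U|/10$ vertices of $U$. By Lemma~\ref{lem:deg}~ii), some $v\in U$ has at least $|U|/10\geq3|T_0|$ in-neighbours in $U$, and at least $3|T_0|$ out-neighbours in $U$, which are not opposite to $v$.

Embed $y$ to $v$, and use Theorem~\ref{thm:ES} to embed the rest of $T_0$ among these neighbours. Let $z$ be the image of $x$. As $v,z\in M$, at least $b$ vertices of $N^+(v)$ and at least $a$ vertices of $N^-(z)$ are unused. Either $z=v$ or $z$ is not opposite to $v$, so at least $a+b$ vertices of $N^+(v)\cup N^-(z)$ are unused. By Hall's theorem we can add $X$ and $Y$, a contradiction.
\end{proof}

Fix a $(b,\rho)$-trap $B$, and define $P$ and $B'$ as in Section~\ref{sec:usetrap}, with $\rho$ in place of $\gamma$. By Lemma~\ref{lem:nonanc}, fewer than $cn$ vertices of $T-Y$ are not ancestors of $y$. Hence, if \ref{both} holds, then $x$ is an ancestor of $y$, as otherwise no vertex of $X$ would be. In both cases, then, the set $D$ of non-ancestors of $y$ in $T-Y$ lies in $T_0$, and $|D|\leq\eps n$.

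Let $j$ be the number of out-branches at $y$ with at least two vertices. These lie in $D$, and $d_T^+(y)=b+j$. Let $F$ be the union of the in-branches at $y$. By~\eqref{eq:size},
\begin{equation}\label{eq:F}
w(F)\leq w(T)-2b\leq N-2b+2.
\end{equation}

\begin{claim}\label{clm:dominate}
Each vertex of $M$ has at least $3b/2$ out-neighbours in $L^+$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{clm:dominate}]
Suppose first that \ref{both} holds with $x=y$, so that $|T_0|\leq2\eps n+1$. Given $v\in M$, we could embed $y$ to $v$, the out-branches at $y$ into $N^+(v)$ and the in-branches into $N^-(v)$, using Theorem~\ref{thm:ES} and leaving $X$ and $Y$ until last. Thus $M=\emptyset$ and there is nothing to prove.

We may therefore assume that $N_T^-(y)\subseteq V(T_0)$, and so $|N_T^-(y)|\leq\eps n$. The set $D^*=N_T^-(y)\cup(D\cap V(F))$ is closed in $F$ and has weight at most $2\eps n$.

We show that each $v\in M$ has at most $10\rho n$ in-neighbours in $B$. Suppose that $v\in M$ has more. Choose a set $S$ of $b+3\eps n$ out-neighbours of $v$, with as many as possible in $B$. Embed $y$ to $v$, and the out-branches at $y$ into $S$ by Theorem~\ref{thm:ES}. Let
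\[
V_1=P\setminus(S\cup\{v\})\qquad\text{and}\qquad V_2=B'\cap N^-(v),
\]
so that $|V_2|\geq9\rho n$. If $S\subseteq B$, then $|V_1|+|V_2|\geq N-2b+7\rho n-1$ by~\eqref{eq:clean}. Otherwise $S$ contains all the out-neighbours of $v$ in $B$, so $V_1\cup V_2=(P\cup B')\setminus(S\cup\{v\})$, and this set has size at least $N-b-3\rho n$. In both cases, \eqref{eq:F} gives
\[
|V_1|+|V_2|\geq w(F)+5\rho n.
\]
Let $D_2$ be a maximal closed set in $F$ with $D^*\subseteq D_2$ and $w(D_2)\leq|V_2|-2\rho n$, and let $D_1=V(F)\setminus D_2$. If $D_1\neq\emptyset$, then adding to $D_2$ a vertex with out-degree 0 in $F[D_1]$ gives a closed set. By maximality, $w(D_2)>|V_2|-2\rho n-2$, and hence $w(D_1)\leq|V_1|-2\rho n$. Thus Lemma~\ref{lem:split} embeds $F$ into $V_1\cup V_2$ with $N_T^-(y)$ in $V_2\subseteq N^-(v)$. This completes a copy of $T$, a contradiction.

It follows from Lemma~\ref{lem:deg}~i), applied to $G[B]$, that $|B\cap M|\leq20\rho n+1$. Also $B'\cap L^-=\emptyset$, because under \ref{both} each vertex of $B'$ has at least $N-|B|-\rho n\geq2a-3\rho n>a+\gamma n$ in-neighbours. Thus $|B\setminus L^+|\leq22\rho n$, and each vertex of $M$ has at least $|B|-1-32\rho n\geq3b/2$ out-neighbours in $L^+$.
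\end{proof}

\begin{claim}\label{clm:small}
$|L^+|\leq2(b+j)-1$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{clm:small}]
Suppose that $|L^+|\geq2(b+j)$. Then the average out-degree in $G[L^+]$ is at least $b+j-1/2$, so some $v\in L^+$ has a set $W$ of $b+j$ out-neighbours in $L^+$. Let $Z=N^-(v)\cap L^+$. As $d^+(v)<b+\gamma n$, we have $|Z|\geq b-2\gamma n$ and $|L^+\setminus(W\cup Z)|\leq\gamma n+1$.

The out-degrees in $G[L^+]$ are less than $b+\gamma n$ and have average at least $b-1/2$. As $\gamma\ll c$, all but at most $b/100$ of them are at least $0.95b$. By Lemma~\ref{lem:deg}~ii), we can therefore choose $j\leq\eps n$ vertices of $W$ which have out-degree at least $0.95b$ in $G[L^+]$, and in- and out-degree at least $|W|/5$ in $G[W]$. Each of these has at least
\[
0.95b-\tfrac45|W|-\gamma n-1\geq b/10
\]
out-neighbours in $Z$, and at least
\[
|Z|-\bigl(b+\gamma n-\tfrac15|W|\bigr)\geq b/10
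\]
in-neighbours in $Z$.

Embed $y$ to $v$, its $j$ non-leaf out-neighbours to the chosen vertices, and $Y$ to the other $b$ vertices of $W$. At most $\eps n$ vertices of the out-branches at $y$ remain, and we embed these into $Z$ using Theorem~\ref{thm:ES}. By~\eqref{eq:F}, the number of unused in-neighbours of $v$ is now at least
\[
N-1-(b+\gamma n)-\eps n\geq w(F)+2\eps n.
\]
By Lemma~\ref{lem:weight}, they contain a copy of $F$. This completes a copy of $T$, a contradiction.
\end{proof}

We now finish the proof with an exact count in each of the two cases.

Suppose that \ref{one} holds. Let $A$ be the in-arborescence formed by the ancestors of $y$, and let $\ell$ be the number of its vertices with in-degree 0. Each such vertex is either a leaf of $T$, or adjacent to a component of $T-V(A)$ which contains a leaf of $T$ outside $Y$. (When $A$ is the single vertex $y$, this holds because $T$ is not an out-star.) The leaves found in this way are distinct and lie outside $Y$, so $k\geq b+\ell$. Furthermore, $n\geq|A|+b+2j$. By Claim~\ref{clm:small},
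\[
|M|\geq n+k-2-(2b+2j-1)\geq|A|+\ell-1.
\]
Thus Theorem~\ref{thm:DH} embeds $A$ into $M$. Each component of $T-V(A)$ is attached by an edge directed away from $A$, and those outside $Y$ have at most $\eps n$ vertices in total. By Claim~\ref{clm:dominate} and Theorem~\ref{thm:ES}, we can embed these components into $L^+$, and then add $Y$. Hence $G$ contains a copy of $T$, a contradiction.

Suppose instead that \ref{both} holds. The hypotheses are then unchanged if we reverse all edges and exchange $(x,X)$ with $(y,Y)$. Let $j'$ be the number of in-branches at $x$ with at least two vertices. By the duals of Claims~\ref{clm:dominate} and~\ref{clm:small}, each vertex of $M$ has at least $3a/2$ in-neighbours in $L^-$, and $|L^-|\leq2(a+j')-1$. Let $A$ be the directed $x,y$-path in $T$, which may be a single vertex. The out-branches at $y$ and the in-branches at $x$ are disjoint from each other and from $A$, so $n\geq|A|+a+b+2j+2j'$. As $k\geq a+b$,
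\[
|M|\geq n+k-2-(2b+2j-1)-(2a+2j'-1)\geq|A|.
\]
Thus Theorem~\ref{thm:DH} embeds $A$ into $M$. The components of $T-V(A)$ outside $X\cup Y$ have at most $2\eps n$ vertices in total. Using Theorem~\ref{thm:ES}, embed those attached by an edge directed away from $A$ into $L^+$, and the others into $L^-$. Finally, embed $Y$ into $L^+$ and $X$ into $L^-$. Again $G$ contains a copy of $T$, and this contradiction proves the lemma.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $C\geq1$ from Theorem~\ref{thm:LG1}, let $c_1=1/(3C)$, and let $1/n_0\ll\delta\ll\alpha\ll c_2\ll c_1$. Let $T$ be an oriented tree with $n\geq n_0$ vertices and $k$ leaves which is neither an in-star nor an out-star, and suppose that $u(T)>n+k-2$. By Theorem~\ref{thm:LG1}, $k>n/C$. Take $x$, $y$, $X$ and $Y$ from Theorem~\ref{thm:stab}. By directional duality, we may assume that $|Y|\geq|X|$, so that $|Y|\geq(k-\alpha n)/2\geq c_1n$. Note that $T-X-Y$ has at most $\alpha n+2$ leaves.

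If $|X|\geq c_2n$, then Theorem~\ref{thm:stab} shows that $T$ satisfies the hypotheses of Lemma~\ref{lem:exact}, with \ref{both}, for $\eps=2\alpha$ and $c=c_2$.

If $|X|<c_2n$, then regard $T$ as a frame with the set $Y$ and an empty second set of leaves. We have $k\leq|Y|+2c_2n$. The tree $T-Y$ has at most $2c_2n$ leaves, and at most $2c_2n$ of its vertices are not ancestors of $y$. Thus $T$ satisfies the hypotheses of Lemma~\ref{lem:exact}, with \ref{one}, for $\eps=2c_2$ and $c=c_1$.

In both cases Lemma~\ref{lem:exact} gives $u(T)\leq n+k-2$, a contradiction.
\end{proof}

\end{document}
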